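# Causal inference in location-scale structural equation models: the complete list of reversible cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identifiability of location-scale structural equation models, in which both the location and the scale of a variable are arbitrary smooth functions of its causes and the noise law is unknown. The cases in which cause and effect can be exchanged have so far been described only by a differential equation, whose solutions were not known. We determine all of them, for twice continuously differentiable models with full support. There are three explicit types of reversible densities, each depending on at most ten parameters, and only six families of noise laws occur in them. Outside these families the causal graph is identifiable for every choice of location and scale functions, in any dimension and without faithfulness. We also characterize the equivalence classes of faithful triangle-free models, and show that a partially linear Gaussian model has no further competitors among location-scale models. The main step of the proof continues the score of the noise to the complex plane and shows that it is rational.

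## 1. Introduction

Observational data determine causal directions only when the structural equations are restricted. For any proposed restriction, the first question is which distributions still have more than one causal explanation.

Rothenhäusler, Ernest and Bühlmann [15] answered this question for partially linear additive structural equation models (PLSEMs). Their theory assumes that the noise is Gaussian, that its variance does not depend on the causes, and that the causes do not interact. Dropping all three assumptions gives the location-scale model, which underlies many current methods of causal discovery [10, 11, 19, 21]. For this model the question has been open even for two variables. Immer et al. [10, Section 2] point out that a precise characterization of the unidentifiable cases is missing. We give that characterization and derive its consequences for graphs.

Section 1.1 fixes the setting, Section 1.2 reviews earlier work, and Section 1.3 lists the results.

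### 1.1. Problem description and main concepts

Let $X=(X_1,\dots,X_p)$ have distribution $\mathbb P$. For a directed acyclic graph (DAG) $D$ on $\{1,\dots,p\}$, write $\mathrm{pa}_D(j)$ for the parents of $j$. A *source* has no parents and a *sink* has no children. Every node counts as its own ancestor. An edge $i\to j$ is *covered* if $\mathrm{pa}_D(j)=\mathrm{pa}_D(i)\cup\{i\}$. Faithfulness, Markov equivalence, CPDAGs and consistent DAG extensions have their usual meaning, as in [15].

#### 1.1.1. Main focus: LSSEMs

A *location-scale structural equation model* (LSSEM) with DAG $D$ is a system
$$X_j=m_j(X_{\mathrm{pa}_D(j)})+s_j(X_{\mathrm{pa}_D(j)})\,\varepsilon_j,\qquad j=1,\dots,p. \tag{1.1}$$
The functions $m_j$ and $s_j>0$ are $C^2$. The $\varepsilon_j$ are independent and have positive $C^2$ densities on $\mathbb R$. No moments are assumed. To exclude idle edges, we require that the pair $(m_j,s_j)$ depend on each of its arguments.

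A PLSEM is the special case with Gaussian $\varepsilon_j$, constant $s_j$ and additive $m_j=\mu_j+\sum_i g_{j,i}(x_i)$.

#### 1.1.2. Main task: finding all reversible distributions

A positive $C^2$ density $f$ on $\mathbb R^2$ is *reversible* if it is generated by both of the LSSEMs
$$Y=m(X)+s(X)\,\varepsilon,\quad \varepsilon\perp X,\qquad\text{and}\qquad X=\tilde m(Y)+\tilde s(Y)\,\tilde\varepsilon,\quad \tilde\varepsilon\perp Y. \tag{1.2}$$
We call these the *forward* and the *backward* model. All four functions, both noise laws and both marginals are unknown. The task is to list the reversible densities.

### 1.2. Related work

#### 1.2.1. Additive noise

Linear models with non-Gaussian noise are identifiable [17]. For nonlinear models with constant scale, Hoyer et al. [8] showed that reversibility forces a differential equation. Zhang and Hyvärinen [22] solved it and obtained a finite table of cases, which also covers post-nonlinear models. Peters et al. [14] showed how bivariate identifiability passes to DAGs. For PLSEMs, [15] gives graphical, transformational, functional and order-based descriptions of the equivalence class.

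#### 1.2.2. Location-scale noise

Khemakhem et al. [11] treat the case in which the noise is Gaussian in both directions. Other prescribed noise families are considered in [3, 20].

For unknown noise, Immer et al. [10] and Strobl and Lasko [19] derive a partial differential equation that every reversible model satisfies. Xia et al. [21] assume the failure of this equation to obtain identifiability of DAGs, and add results for bounded variables. The equation contains the unknown backward model, so it cannot be checked directly from the forward model.

#### 1.2.3. Conditionally specified distributions

Densities whose two families of conditionals are location-scale families were already studied by Narumi [13] in 1923. Solutions are known when the conditional families are prescribed [1, 2, 5], and in some cases when the scale functions are prescribed [12].

The densities of types (I) and (II) below are known from this literature, or are simple transformations of known ones. They include the distributions with normal, gamma, beta-prime and Student conditionals [1]. We have not seen type (III) with a non-real exponent elsewhere. The main content of our theorem is that the list is complete.

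### 1.3. Our contribution

- **(A)** A necessary and sufficient description of all reversible densities (Theorem 2.1).
- **(B)** Identifiability criteria that involve only the forward model, including the exact list of noise laws for which identifiability can fail (Corollary 2.1).
- **(C)** Identifiability of DAGs without faithfulness (Theorem 3.1), and the exact equivalence class of faithful models without triangles (Theorem 3.2).
- **(D)** A proof that the characterizations of [15] remain valid when the competing models range over all LSSEMs (Theorem 3.3).

## 2. Complete characterization of reversible distributions

Section 2.1 states the main theorem, Section 2.2 turns it into criteria, and Section 2.3 outlines the proof.

### 2.1. Functional characterization

**Definition 2.1.** A *feature pair* $(E,\ell)$ consists of a space $E$ of functions on $\mathbb R$ and a linear function $\ell$, of one of three kinds:

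- **(Q)** $E=\mathrm{span}\{1,x,x^2\}$ and $\ell=0$.
- **(E)** $E=\mathrm{span}\{1,e^{kx}\}$ and $\ell(x)=\theta x$, with $k\ne0$.
- **(P)** $E=\mathrm{span}\{1,h(x-x_*)\}$ and $\ell=0$. Here $h(t)=c_+t^r$ for $t\ge0$ and $h(t)=c_-|t|^r$ for $t<0$, with $c_\pm>0$ and $r>2$.

We write $E_1\otimes E_2$ for the span of the products $e_1(x)e_2(y)$ with $e_i\in E_i$. The *sections* of $f$ are the functions $f(x,\cdot)$ and $f(\cdot,y)$.

**Theorem 2.1.** *Let $f$ be a positive $C^2$ probability density on $\mathbb R^2$ that is not a product density. Then $f$ is reversible if and only if all its sections are integrable and it has one of the forms*
$$\begin{aligned}
&\text{(I)}&& f(x,y)=\exp\{\ell_1(x)+\ell_2(y)-H(x,y)\},&& H\in E_1\otimes E_2;\\
&\text{(II)}&& f(x,y)=e^{\ell_1(x)+\ell_2(y)}\,H(x,y)^{\rho},&& H\in E_1\otimes E_2,\ H>0,\ \rho<0;\\
&\text{(III)}&& f(x,y)=\exp\{2\,\mathrm{Re}(\rho\log H(x,y))\},&& H=c_0+c_1x+c_2y+c_3xy.
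\end{aligned}$$
*In (I) and (II), $(E_1,\ell_1)$ and $(E_2,\ell_2)$ are feature pairs. In (III), $\rho$ and the $c_i$ are complex, $H$ has no zero on $\mathbb R^2$, and $\log H$ is a continuous branch.*

The proof is in Sections 5.1–5.5. The forward models can be read off from $f$. Let $t_0(x),t_1(x),t_2(x)$ be the coefficients of $H(x,\cdot)$ in the stated basis of $E_2$, or in the basis $1,y$ for (III).

**Table 1.** Forward models of the reversible densities.

| Form | $E_2$ | Noise density, up to a factor | $m$ | $s$ |
|---|---|---|---|---|
| (I) | (Q) | $e^{-u^2}$ (Gaussian) | $-t_1/(2t_2)$ | $t_2^{-1/2}$ |
| (I) | (E) | $\exp(\theta u-e^{ku})$ (log-gamma) | $-k^{-1}\log t_1$ | $1$ |
| (I) | (P) | $e^{-h(u)}$ (exponential power) | $y_*$ | $t_1^{-1/r}$ |
| (II) | (Q) | $(1+u^2)^\rho$ (Student) | $-t_1/(2t_2)$ | $(t_0/t_2-m^2)^{1/2}$ |
| (II) | (E) | $e^{\theta u}(1+e^{ku})^\rho$ (generalized logistic) | $k^{-1}\log(t_0/t_1)$ | $1$ |
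| (II) | (P) | $(1+h(u))^\rho$ (generalized $t$) | $y_*$ | $(t_0/t_1)^{1/r}$ |
| (III) | | $(1+u^2)^{\mathrm{Re}\rho}e^{\theta\arctan u}$, $\theta=\pm2\,\mathrm{Im}\rho$ (Pearson IV) | $-\mathrm{Re}(t_0/t_1)$ | $\lvert\mathrm{Im}(t_0/t_1)\rvert$ |

We call a noise law *exceptional* if it is an affine image of a law in Table 1. Student laws are Pearson IV laws, so there are six families.

**Example 2.1.** Every exceptional noise law occurs in a reversible density. Let $e(x)$ be $x^2$, $e^{kx}$ or $h(x)$, and use the same feature pair for both variables. Up to normalization, take

- $H=e(x)+e(y)+e(x)e(y)$ in (I);
- $H=(1+e(x))(1+e(y))+1$ in (II);
- $H=(x+i)(y+i)+\tfrac12$ in (III).

In each case $f$ is bounded by a multiple of the product of two copies of the noise density. Hence $f$ and its sections are integrable.

**Example 2.2.** The backward noise need not resemble the forward noise. The density proportional to $\exp\{x-y^2-e^x(1+(y-1)^2)\}$ has Gaussian forward noise, with $m(x)=e^x/(1+e^x)$ and $s(x)=(1+e^x)^{-1/2}$. Its backward model has additive log-gamma noise. An analysis that assumes Gaussian noise in both directions does not detect this case.

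### 2.2. Criteria in terms of the forward model

**Corollary 2.1.** *The model $Y=m(X)+s(X)\varepsilon$ has no backward model if one of the following holds.*

*(a) The law of $\varepsilon$ is not exceptional.*

*(b) Some conditional quantile curve $x\mapsto m(x)+u\,s(x)$ is non-constant and takes some value at least five times.*

*(c) $X$ and $\varepsilon$ are Gaussian, but $(X,Y)$ is not.*

The proof is in Section 5.1. Part (a) assumes nothing further about $m$, $s$ or the law of $X$, and it is sharp by Example 2.1.

**Remark 2.1.** Theorem 2.1 also covers post-nonlinear location-scale models. Suppose $Y=g(m(X)+s(X)\varepsilon)$ and $X=\tilde g(\tilde m(Y)+\tilde s(Y)\tilde\varepsilon)$, where $g,\tilde g$ are $C^3$ diffeomorphisms of $\mathbb R$. Then $(\tilde g^{-1}(X),g^{-1}(Y))$ satisfies (1.2) and so has a density from the list. In particular, Corollary 2.1(a) holds in this larger class.

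### 2.3. Intuition on the characterization

Each model in (1.2) fills the plane with conditional quantile curves. A stochastic ordering argument shows that the two families have no curve in common. Where they cross, the functional equation becomes an analytic differential equation, so $C^2$ solutions are analytic off at most two lines.

A pure scale model becomes a location model after taking logarithms, and two location models lead to Liouville's equation. The hard case is that $1,m,s$ are linearly independent. The functional equation then expresses a dilated copy of the noise score through the score and its derivatives. This continues the score to $\mathbb C$ and forces it to grow slowly. A theorem of Steinmetz then shows that it is rational. An expansion at infinity leaves only the Gaussian and Pearson IV scores.

## 3. Consequences for causal graphs

The proofs for this section are in Section 5.6.

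### 3.1. Identifiability without faithfulness

Consider an edge $i\to j$ of an LSSEM. Fixing the other parents of $j$ leaves a bivariate mechanism $(m,s,\varepsilon_j)$ with cause $x_i$. We call the edge *exceptional* if, for almost all values of the other parents, this mechanism is constant in $x_i$ or is the forward mechanism of a density in Theorem 2.1. This is a property of the equation for $X_j$ alone.

**Theorem 3.1.** *Let $\mathbb P$ be generated by an LSSEM with DAG $D$. Let $\mathcal A$ be the set of ancestors of endpoints of exceptional edges. In every LSSEM that generates $\mathbb P$, each node outside $\mathcal A$ has the same parents and the same conditional law given its parents, and each node in $\mathcal A$ has all its parents in $\mathcal A$.*

*In particular, $D$ is identifiable if it has no exceptional edge. This holds whenever no node other than a source has exceptional noise.*

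### 3.2. Transformational and graphical characterization

Let $\mathscr D(\mathbb P)$ be the set of DAGs to which $\mathbb P$ is faithful and for which some LSSEM generates $\mathbb P$. Let $G_{\mathscr D(\mathbb P)}$ be their common skeleton, with an edge directed when all members of $\mathscr D(\mathbb P)$ agree on it.

**Theorem 3.2.** *Suppose $\mathscr D(\mathbb P)$ is non-empty and no undirected edge of the CPDAG lies in a triangle.*

*(a) Let $i\to j$ be covered in $D\in\mathscr D(\mathbb P)$. If the density of $(X_i,X_j)$ is in the list of Theorem 2.1, then reversing the edge gives a member of $\mathscr D(\mathbb P)$. Otherwise $i\to j$ in all members.*

*(b) Any two members are joined by a sequence of such reversals, and $\mathscr D(\mathbb P)$ is the set of consistent DAG extensions of $G_{\mathscr D(\mathbb P)}$.*

Thus the list in Theorem 2.1 takes the place that linearity has in [15, Theorems 2.1 and 2.2].

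### 3.3. PLSEMs among LSSEMs

**Theorem 3.3.** *If $\mathbb P$ is generated by a PLSEM, then every LSSEM that generates $\mathbb P$ is a PLSEM, up to affine rescaling of its noise variables.*

An orientation identified by the theory of [15] therefore cannot be overturned by a competing model with interactions, heteroscedasticity or non-Gaussian noise.

## 4. Conclusion

We have determined all smooth bivariate distributions with full support that admit a location-scale model in both directions. The result gives conditions for identifiability of a DAG that can be checked one equation at a time.

Two questions remain. First, our assumptions exclude non-smooth noise, such as Laplace noise, and restricted supports. Further reversible models exist with restricted support [16]. Second, for graphs with both triangles and exceptional edges, Theorem 3.1 confines the ambiguity to $\mathcal A$ but does not describe the equivalence class within $\mathcal A$.

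## 5. Appendix

Section 5.1 proves sufficiency in Theorem 2.1 and derives Corollary 2.1 from the theorem. Necessity takes four steps: regularity (Section 5.2), rationality of the score (Section 5.3), its exact form (Section 5.4), and the joint density (Section 5.5). Section 5.6 treats graphs. *Generic* means outside a countable set.

### 5.1. Proof of sufficiency and of Corollary 2.1

**Sufficiency.** In (I), integrability of $f(x,\cdot)$ makes the last coefficient of $H(x,\cdot)$ positive. In (II), positivity and integrability give $t_2>0$ and a negative discriminant for (Q), and $t_0,t_1>0$ for (E) and (P). In (III), integrability gives $t_1\neq0$, and $\mathrm{Im}(t_0/t_1)$ never vanishes, so it has constant sign.

Hence the functions $m,s$ in Table 1 are well defined and $C^2$. Substitution shows that $f(x,y)$ is a positive $C^2$ function of $x$ times the stated noise density at $(y-m(x))/s(x)$. This is a forward model, and $(m,s)$ is non-constant because $f$ is not a product. The backward model follows by symmetry. ∎

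**Proof of Corollary 2.1.** Part (a) follows from Table 1.

(b) Fix $u$ and $y$. If $E_2$ is of kind (E) or (P), a non-empty solution set of $m+us=y$ is the zero set of an element of $E_1$. In (III) it is the zero set of a polynomial of degree at most two. In these cases it is $\mathbb R$ or has at most two points.

If $E_2$ is of kind (Q), the solutions are zeros of $t_2^2\{(y-m)^2-u^2s^2\}$. This is a polynomial of degree at most four in $x$, or of degree at most two in $e^{kx}$ or $h(x-x_*)$. Five solutions force it to vanish identically. Then $(y-m)/s\equiv u$ by continuity, so the curve is constant.

(c) A reversible density with Gaussian noise has form (I) with $E_2$ of kind (Q). The log density of $X$ is
$$\ell_1-t_0+t_1^2/(4t_2)-\tfrac12\log t_2+\text{const}.$$
If $E_1$ is of kind (P), its second derivative vanishes at $x_*$. If $E_1$ is of kind (E), its derivative is rational in $e^{kx}$. Neither is possible for a Gaussian law. If $E_1$ is of kind (Q), then $\log t_2$ is rational, so $t_2$ is constant. Then $t_1$ is affine and $(X,Y)$ is Gaussian. ∎

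### 5.2. Proof of necessity: regularity

Let $f$ be reversible and put $L=\log f$, $\alpha=1/s$ and $\gamma=1/\tilde s$. Then
$$L=A(x)+F(u)=B(y)+G(v),\qquad u=\alpha(x)(y-m(x)),\quad v=\gamma(y)(x-\tilde m(y)), \tag{5.1}$$
where $e^F$ and $e^G$ are the noise densities. Write $\phi=F'$, $\psi=G'$, $a=A'$, $b=B'$, and
$$P=\frac{u_x}{u_y}=\lambda(x)y+\mu(x),\qquad Q=\frac{v_y}{v_x}=\kappa(y)x+\nu(y),\qquad \Delta=1-PQ.$$
Here $\lambda=-s'/s$ and $\mu=-m'-\lambda m$, and similarly for $\kappa,\nu$. Differentiating (5.1) gives
$$L_x=a+PL_y,\qquad L_y=b+QL_x. \tag{5.2}$$
Wherever $\Delta\ne0$, therefore,
$$\gamma\psi(v)=L_x=\frac{a+bP}{\Delta},\qquad \alpha\phi(u)=L_y=\frac{b+aQ}{\Delta}. \tag{5.3}$$
Differentiating both equations in (5.2) in $y$, and then both in $x$, gives two expressions for $\Delta L_{xy}$. Equating them,
$$\lambda L_y+P(b'+Q_yL_x)=\kappa L_x+Q(a'+P_xL_y). \tag{5.4}$$

A *leaf* of $u$ is a level set $\{u=u_0\}$. It is the graph of $m+u_0s$ and has slope $-P$. At most one leaf of $u$ is horizontal, since $(m,s)$ is non-constant. Every statement below has a mirror image with the two models exchanged.

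**Lemma 5.1.** *There is no leaf of $u$ on which $\Delta\equiv0$.*

*Proof.* Let $y=g(x)$ be such a leaf. Then $g'=-P$ never vanishes, and $v$ is constant along the leaf because $v_x+v_yg'=\gamma\Delta=0$. So $\tilde g(g(x))=x$, where $x=\tilde g(y)$ is a leaf of $v$. As $\tilde g$ is continuous on $\mathbb R$, the range of $g$ has no finite endpoint. The two leaves therefore coincide.

The event $\{Y>g(X)\}$ is now determined by $\varepsilon$ and, up to a null set, also by $\tilde\varepsilon$. So it is independent of $X$ and independent of $Y$, and its probability lies in $(0,1)$. Hence $\arctan Y-\arctan g(X)$ has the same conditional mean on this event as on its complement. But the first mean is positive and the second is negative. ∎

**Lemma 5.2.** *If the leaf $\{u=u_0\}$ is not horizontal, then $F$ is real analytic near $u_0$.*

*Proof.* Let $Z$ be the set of points such that $1,\phi,u\phi$ are linearly independent on every neighbourhood. Near a point outside $Z$, either $\phi\equiv0$ or $1/\phi$ is affine, so $\phi$ is analytic. If this description holds on both sides of a point, it holds across that point, because $\phi\in C^1$. Thus $Z$ has no isolated points. We use two observations.

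(i) *If $u(x,y)\in Z$ and $Q\Delta\ne0$ at $(x,y)$, then $a,\lambda,\mu$ are analytic near $x$.* Choose $y_1,y_2,y_3$ near $y$ at which the vectors $(1,y_iL_y,L_y)$ are linearly independent. Evaluate (5.4) at these three values, substitute (5.3), and solve for $(a',\lambda',\mu')$. The result is a system of ordinary differential equations whose right side is rational in $(x,a,\lambda,\mu)$ and regular at the given point. Its solutions are analytic.

(ii) *If $a,\lambda,\mu$ are analytic near $x$ and $P\Delta\neq0$ at $(x,y)$, then $\phi$ is analytic near $u(x,y)$.* For fixed $y$, both $u$ and, by (5.3), $\phi(u)$ are analytic in $x$. Moreover $u_x=\alpha P\ne0$.

We may assume $u_0\in Z$. On its leaf, the sets $\{P=0\}$ and $\{\Delta=0\}$ are closed and disjoint. Neither is the whole leaf, by assumption and by Lemma 5.1. Since the leaf is connected, it contains a point $(x_0,y_0)$ with $P\Delta\ne0$.

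If there are points with $u\in Z$ and $Q\neq0$ arbitrarily close to $(x_0,y_0)$, apply (i) at one of them. Then apply (ii) at the point of the leaf with the same abscissa.

Otherwise $Q=0$ on $\{u\in Z\}$ near $(x_0,y_0)$. As $u_0$ is not isolated in $Z$ and $u_x\neq0$, the affine function $Q(\cdot,y)$ has two zeros for every $y$ near $y_0$, so it vanishes. For these $y$ we get $L_{xy}=0$, so $PL_y=L_x-a$ does not depend on $y$. At $x=x_0$ this contradicts $u_0\in Z$. ∎

If $u$ has a horizontal leaf $\{u=u_*\}=\{y=y_*\}$, let $\mathcal Y$ be either open half-line with endpoint $y_*$. Otherwise let $\mathcal Y=\mathbb R$. Define $\mathcal X$ in the same way from a vertical leaf $\{v=v_*\}=\{x=x_*\}$ of $v$. We call $\mathcal X\times\mathcal Y$ a *block*.

**Lemma 5.3.** *On each block, all functions in (5.1) are analytic, both $(m,s)$ and $(\tilde m,\tilde s)$ are non-constant, and $\Delta\not\equiv0$.*

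*Proof.* By Lemma 5.2, $F$ and $G$ are analytic on the relevant ranges. So $L(\cdot,y)=B+G(v)$ is analytic on $\mathcal X$ for each $y$.

Suppose $\mathcal Y=\mathbb R$. The functions $1,\phi,u\phi$ are linearly independent, since otherwise $\phi$ would be constant or have a pole. Hence, for suitable $y_1,y_2,y_3$, the equations $A+F(\alpha(y_i-m))=L(x,y_i)$ have a nonsingular Jacobian in $(A,\alpha,m)$. The inverse function theorem shows that $A,\alpha,m$ are analytic on $\mathcal X$.

If $\mathcal Y$ is a half-line, then $u=u_*+\alpha(y-y_*)$. The same argument applies to $(A,\alpha)$ with two points $y_i\in\mathcal Y$. Indeed, $(u-u_*)\phi(u)$ is non-constant on each side of $u_*$: it tends to zero at $u_*$, and by integrability it does not vanish identically on either side.

Suppose $(m,s)$ were constant on $\mathcal X$. Then $\mathcal X$ is a half-line, and $L_y-b=\kappa(y)(v-v_*)\psi(v)$ does not depend on $x\in\mathcal X$. This forces $\kappa\equiv0$, so $(\tilde m,\tilde s)$ is constant, a contradiction.

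Finally, $\Delta\not\equiv0$ by Lemma 5.1 if the block is the plane. Otherwise $\Delta=1$ on its boundary. ∎

On a given block, we say that the forward model is

- of *location type* if $s$ is constant on $\mathcal X$;
- of *scale type* if $m+u_*s$ equals a constant $y_*$ on $\mathcal X$ for some $u_*$;
- of *mixed type* if $1,m,s$ are linearly independent on $\mathcal X$.

For scale type, shrink $\mathcal Y$ to a half-line with endpoint $y_*$ if it is not one already, and take $\log|y-y_*|$ as the new coordinate. The forward model becomes of location type, and $F$ is replaced by $t\mapsto F(u_*\pm e^t)$. The backward type and the product $PQ$ do not change. Treat the backward model likewise.

The result is a *standard solution* of (5.1). All its functions are analytic on $\mathbb R$, and $\Delta\not\equiv0$. Each model is of mixed type, or of location type with scale $1$ and non-constant location. Two further properties will be used.

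- For mixed type, $e^F$ is integrable and $1,\phi,u\phi$ are linearly independent.
- For location type, $\phi$ has no real period and in particular is not constant. Indeed, either $e^F$ is integrable, or $\phi\not\equiv0$ tends to zero at $-\infty$.

Lemmas 5.4–5.7 concern standard solutions.

### 5.3. Proof of necessity: the score is rational

**Lemma 5.4.** *The functions $\phi,\psi,a,\lambda,\mu,b,\kappa,\nu$ extend meromorphically to $\mathbb C$.*

*Proof.* For fixed $y$, the functions $1,L_x,xL_x$ of $x$ are linearly independent. (If the backward model is of location type, omit $xL_x$ and $\kappa=0$.) Take a generic real $x_0$. Cramer's rule, applied to $L_y=b+\nu L_x+\kappa xL_x$ and its $x$-derivatives at $x_0$, shows that
$$b,\ \kappa,\ \nu\ \text{ are rational functions of } y \text{ and } \phi^{(j)}(u(x_0,y)),\quad j\le2. \tag{5.5}$$

Normalize $u$ so that $u(x_0,y)=y$. Let $U_r$ be the disc of radius $r$ about a real point $y_c$. Then $\phi$ is holomorphic on some $U_{r_0}$. If $\phi$ is meromorphic on $U_r$ with $r\ge r_0$, then so are $b,\kappa,\nu$. By (5.3), $\phi$ then extends to the disc $u(x,U_r)$ for every complex $x$ in a neighbourhood of $x_0$ that does not depend on $r$.

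For location type, these discs include all small translates of $U_r$. For mixed type we may assume $\lambda(x_0)\ne0$, and we choose $y_c$ with $P(x_0,y_c)=0$. Then $u(x,y_c)-y_c=O(|x-x_0|^2)$, while $\alpha(x)-1$ has a simple zero at $x_0$. In both cases the discs cover $U_{r+\epsilon}$ for some $\epsilon>0$ independent of $r$. The extensions agree on their convex intersections. Iteration proves the claim for $\phi,b,\kappa,\nu$, and the rest is symmetric. ∎

By (5.3), $L_x$ and $L_y$ are now meromorphic on $\mathbb C^2$. Let $\Sigma$ be the set of poles of $a,\lambda,\mu$. The linear equations $s'=-\lambda s$ and $m'=-\lambda m-\mu$ continue $(m,s)$ along every path in $\mathbb C\setminus\Sigma$, with $s\neq0$. Equations (5.2) and (5.3) hold for all branches.

We use standard properties of the Nevanlinna characteristic $T(r,\cdot)$, for which see [7], and the following result.

**Steinmetz's theorem** ([18]; see also [6] and [9, Theorem C]). *Let $F_j\not\equiv0$ and $h_j$ be finitely many meromorphic functions on $\mathbb C$, with the $h_j$ not all zero. Let $g$ be entire and non-constant. Suppose that $T(r,h_j)=O(T(r,g))$ as $r\to\infty$ outside a set of finite measure, and that $\sum_jF_j(g)h_j=0$. Then $\sum_jq_jF_j=0$ for some polynomials $q_j$, not all zero.*

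**Lemma 5.5.** *If the forward model is of mixed type, then $\phi,b,\kappa,\nu$ are rational.*

*Proof.* By (5.5) it suffices to treat $\phi$.

*Step 1: $\phi$ has order zero.* First, $|\alpha|$ is unbounded over all branches. Otherwise the constant factors by which the branches differ would have modulus one. Then $\log|\alpha|$ would be single-valued, harmonic and bounded above on $\mathbb C\setminus\Sigma$. It would extend subharmonically to $\mathbb C$ and be constant, which is impossible for mixed type.

Write $T(r)=T(r,\phi)$. For an affine map $g$ with slope $c\neq0$, the Ahlfors–Shimizu formula gives
$$T(|c|r/2)-O(1)\le T(r,\phi\circ g)\le T(2|c|r)+O(1).$$
Also $T(r,\phi^{(j)})=O(T(2r))$. By (5.5), the characteristics of $b,\kappa,\nu$ are $O(T(Cr))$ for some constant $C$. Now (5.3) gives, for generic $x$ and every branch,
$$T(|\alpha(x)|r/2)\le C'\,T(Cr)\qquad\text{for all large } r,$$
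with $C,C'$ independent of $x$. When $|\alpha(x)|>2C$, iteration bounds the order of $\phi$ by $\log C'/\log(|\alpha(x)|/2C)$. So the order is zero.

*Step 2: removing the branching.* Let $\Gamma$ be the group of complex affine maps that preserve $\phi(u)\,du$. Two branches of $u$ differ by an element of $\Gamma$, because $L_y$ is single-valued. A non-constant periodic meromorphic function has order at least one, so $\Gamma$ contains no nontrivial translation. Therefore $\Gamma$ is abelian and has a common fixed point. For this proof, translate $u$ so that this point is $0$.

The function $u\phi(u)$ is non-constant and $\Gamma$-invariant. Hence $\Gamma$ is the group of $k$-th roots of unity for some $k\ge1$. So $W=u^k=\alpha^k(y-m)^k$ is single-valued for $x\notin\Sigma$. There are non-constant meromorphic functions $\Phi,\Theta$ on $\mathbb C$ with $u\phi(u)=\Phi(u^k)$ and $\phi'(u)/\phi(u)^2=\Theta(u^k)$. Thus
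$$(y-m)L_y=\Phi(W),\qquad L_{yy}/L_y^2=\Theta(W). \tag{5.6}$$
For generic $y$, the second identity and the Casorati–Weierstrass theorem show that $W(\cdot,y)$ has no essential singularity in $\Sigma$. Hence the coefficients in $W=\sum_iW_i(x)y^i$ are meromorphic on $\mathbb C$, and so is $m=-W_{k-1}/(kW_k)$.

*Step 3: a differential equation.* Suppose $\Phi$ is transcendental. By the first identity in (5.6), $W(\cdot,y)$ has no poles for generic $y$, so the $W_i$ are entire. Let $T^*(r)$ be the mean of $\log^+\max_i|W_i|$ over $|x|=r$. It is continuous, nondecreasing and unbounded.

For a polynomial $w\neq0$ of degree at most $k$ with largest coefficient modulus $\|w\|$, the integral $\int_0^1\log^+(\|w\|/|w(y)|)\,dy$ is bounded by a constant $C_k$. Hence
$$\int_0^1\big(T^*(r)-T(r,W(\cdot,y))\big)^+dy\le C_k.$$
Apply the Borel–Cantelli lemma at radii with $T^*(r_j)=2^j$ and use monotonicity. For almost every $y\in[0,1]$ this gives $T^*(r)\le4\,T(r,W(\cdot,y))$ for all large $r$.

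By (5.3) and (5.6), $a(x)=J\,\Phi(W)-b/Q$ with $J=\Delta/((y-m)Q)$. Differentiating in $y$ gives
$$JW_y\,\Phi'(W)+J_y\,\Phi(W)-(b/Q)_y=0.$$
Fix a generic $y$ with the growth property above. The three coefficients are rational in $x$, the $W_i$ and the $W_i'$, and the first is not identically zero. Their characteristics are $O(T^*(r))$ outside a set of finite measure. Steinmetz's theorem yields $q_2\Phi'+q_1\Phi+q_0=0$ with polynomials $q_j$. Here $q_2\ne0$, since $\Phi$ is transcendental.

*Step 4: contradiction.* The poles of $\Phi$ are among the zeros of $q_2$. So some polynomial multiple $g$ of $\Phi$ is entire, transcendental and of order zero. It satisfies $g'=R_1g+R_0$ with rational $R_0,R_1$.

If $R_1(w)=O(1/w)$ at infinity, Gronwall's inequality on rays shows that $g$ grows polynomially, which is impossible. Otherwise $|R_1|\ge c>0$ near infinity. Let $M(r)$ be the maximum modulus of $g$. For large $r$, we have $|g'|\ge cM(r)/2$ at a point where it is attained. Cauchy's estimate gives $M(r+4/c)\ge2M(r)$, so $g$ has order at least one. This contradiction shows that $\Phi$, and hence $\phi$, is rational. ∎

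### 5.4. Proof of necessity: the score is Gaussian or Pearson IV

**Lemma 5.6.** *Let the forward model be of mixed type. Then either*

*(i) $\phi$ is affine, or*

*(ii) $\phi(u)=\rho/(u-z)+\bar\rho/(u-\bar z)$ with $z$ non-real.*

*If the backward model is of location type, then $\psi(v)=c_0+c_1e^{kv}$ in case (i), and $\nu(y)\sim cy^{-2}$ at infinity, with $c\ne0$, in case (ii).*

*Proof.* **Step 1: expansion at infinity.** Write $\phi(u)=\sum_{j\le n}\phi_ju^{j-1}$ with $\phi_n\neq0$. Integrability of $e^F$ forces $n$ to be even and nonnegative. By a real translation of $u$ we may assume $\phi_{n-1}=0$. For real $x$ and large $y$, expand
$$L_y=\sum_{j\le n}\phi_j\alpha^j(y-m)^{j-1}=\sum_{j\le n}K_j(x)y^{j-1},\qquad L_x=\sum_{j\le n}M_j(x)y^j,\qquad Q=\sum_{i\le d}Q_i(x)y^i.$$
The $K_j$ and $M_j$ are analytic on $\mathbb R$, and we set them to zero for $j>n$. The $Q_i$ are real affine functions with $Q_d\not\equiv0$. They are constants if the backward model is of location type. We have
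$$K_n=\phi_n\alpha^n,\qquad K_{n-1}=-(n-1)K_n\,m. \tag{5.7}$$
The identities $\partial_xL_y=\partial_yL_x=\partial_x(QL_x)$ give
$$K_j'=jM_j=\sum_i(Q_{j-1-i}M_i)'. \tag{5.8}$$
There are three cases.

**(a)** *$d\le-2$.* Then (5.8) gives $K_n'=0$, so $n=0$. Also $\phi_0m'=K_{-1}'=(Q_{-2}M_0)'$, so $d=-2$.

**(b)** *$d\ge0$, or $d=-1$ and the backward model is mixed.* Then all $M_j$ and $K_j$ are polynomials, by descending induction on $j$. If $d\geq0$, equation (5.8) with index $j+d+1$ shows that $Q_dM_j$ is a polynomial. Since $M_j$ has no real pole, it is a polynomial too. If $d=-1$, then $M_j$ is rational by Lemma 5.5 applied to both models, and $jM_j-(Q_{-1}M_j)'$ is a polynomial. This excludes non-real poles of $M_j$.

**(c)** *$d=-1$ and the backward model is of location type.* Rescale $x$ linearly so that $Q_{-1}=1$. Then $jM_j-M_j'=\sum_{i>j}Q_{j-1-i}M_i'$, and descending induction gives
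$$M_j\in\mathrm{span}\{e^{lx}:j\le l\le n\},\qquad K_j\in\mathbb R+\mathrm{span}\{e^{lx}:j\le l\le n\}, \tag{5.9}$$
where $l$ runs over integers.

**Step 2: $n\ge2$.** We are in case (b) or (c), so all $K_j$ are entire. Suppose $\phi$ is not affine. If $n\ge4$, consider
$$K_{n-2}=\tbinom{n-1}{2}\phi_n\alpha^nm^2+\phi_{n-2}\alpha^{n-2}. \tag{5.10}$$
If $n=2$, let $j\le0$ be maximal with $\phi_j\neq0$, and consider
$$K_{j-1}=\alpha^j\{(1-j)\phi_jm+\phi_{j-1}/\alpha\}. \tag{5.11}$$
We derive a contradiction from these formulas. Note that $K_n$ is non-constant and has no real zero.

If $d\ge0$, then $Q_dM_n$ is constant and $K_n$ is affine, which is impossible. So $d=-1$.

In case (b), let $l-1$ be the degree of $M_n$. The equation $nM_n=(Q_{-1}M_n)'$ gives $Q_{-1}=(n/l)(x-x_1)$ and $K_n=c_0+c_1(x-x_1)^l$, with $x_1$ real and $c_0c_1\ne0$. Next,
$$(n-1)M_{n-1}-(Q_{-1}M_{n-1})'=(Q_{-2}M_n)'.$$
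The operator on the left multiplies $(x-x_1)^{i-1}$ by $n-1-ni/l$, which is nonzero for $i>l$. So $\deg K_{n-1}\le l$.

In case (c), $K_n=c_0+c_1e^{nx}$, and $K_{n-1}$ is a polynomial of degree at most $n$ in $e^x$.

Suppose $c_0\neq0$, in either case. Then $K_n$ has only simple zeros. By (5.7) and the degree bounds, the non-constant function $m$ has a pole at one of them, say $x_0$. Near $x_0$ we have $|m|\asymp|x-x_0|^{-1}$ and $|\alpha|\asymp|x-x_0|^{1/n}$. So (5.10) or (5.11) is unbounded there, a contradiction.

Suppose $c_0=0$ in case (c). Then $s$ is a multiple of $e^{-x}$ and $m=m_0+m_1e^{-x}+m_2e^{-nx}$. Mixed type means $m_2\ne0$. So (5.10) contains $e^{-nx}$, or (5.11) contains $e^{(j-2)x}$. This contradicts (5.9).

Hence $\phi$ is affine. If the backward model is of location type, then we are in case (c), since $d=-1$. By (5.9),
$$\psi(x-\tilde m(y))=M_2y^2+M_1y+M_0,\qquad \psi(v)=\psi_0+\psi_1e^v+\psi_2e^{2v}.$$
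Comparing coefficients of $e^x$ shows that $\psi_1e^{-\tilde m(y)}$ is affine in $y$. As $\tilde m$ is non-constant, $\psi_1=0$.

**Step 3: $n=0$, polar curves.** Now $\phi$ vanishes at infinity. It has $N\ge2$ distinct poles $z$, all non-real. By (5.2), $L_x$ and $L_y$ have the same polar curves in $\mathbb C^2$, apart from horizontal and vertical lines. By (5.3), these curves have the two descriptions
$$y=y_z(x):=m(x)+z\,s(x)\qquad\text{and}\qquad x=\tilde m(y)+w\,\tilde s(y),$$
where $w$ runs over the poles of $\psi$. None of them is horizontal or vertical, because $z$ and $w$ are non-real. In particular, $\psi$ has at least two poles.

**Step 4: $n=0$, case (a).** Since $\kappa,\nu=O(y^{-2})$, the function $v$ is holomorphic in $(x,1/y)$ at $y=\infty$, and $\gamma(\infty)\ne0$. Choose $x_0\in\mathbb C$ such that $v(x_0,\infty)$ is a pole $w$ of $\psi$ and $Q_{-2}(x_0)\ne0$. This is possible because $Q_{-2}$ has at most one zero.

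At $(x_0,\infty)$, the derivative of $v$ with respect to $1/y$ is $-\gamma Q_{-2}\neq0$. By the implicit function theorem, as $x\to x_0$ through generic values, exactly one of the $N$ points $y_z(x)$ tends to infinity and the others stay bounded. Two bounded points would bound $m$ and $s$. So $N=2$, $|s|\to\infty$, and the unbounded point has modulus comparable to $|s|$.

Let $e$ be the common order of the two conjugate poles. Then
$$L_y=\sum_z\sum_{i=1}^{e}c_{z,i}\,s^{i-1}(y-y_z)^{-i},\qquad c_{z,e}\neq0.$$
Fix a large real $y$. The terms of the unbounded pole tend to zero. Those of the bounded pole have an unbounded sum if $e>1$. But $L_y=b+Q\gamma\psi(v)$ is bounded near $x_0$, because $v(x_0,y)$ is close to $w$ and different from it. So $e=1$, which is (ii).

**Step 5: $n=0$, cases (b) and (c).** Here
$$K_{-i}=\sum_{j=0}^i\tbinom ij\phi_{-j}s^jm^{i-j}.$$
By induction, $m$ and all $\phi_{-i}s^i$ are polynomials. In case (b) they are polynomials in $x$. In case (c) they are polynomials in $t=e^{-x}$, of degree at most $1$ and $i$ respectively.

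Some $\phi_{-i}$ with $i\ge1$ is nonzero. Let $q\ge1$ be minimal such that $s^q$ is a polynomial. Then $\phi_{-i}=0$ unless $q$ divides $i$. So the set of poles of $\phi$ is invariant under multiplication by $q$-th roots of unity.

*Case (c) cannot occur.* We have $m=m_0+m_1t$ with $m_1\ne0$, and $s/t\to s_1\geq0$ as $t\to+\infty$. Thus $y_z\sim\zeta_zt$ with $\zeta_z=m_1+zs_1\neq0$.

Along a polar curve $v$ is constant, so $dt/t=\nu(y)\,dy$. Hence $\Omega(y_z)=\zeta_zt$, where $\Omega=\exp\int\nu=y+O(1)$ is meromorphic at infinity. Inverting $\Omega$ gives
$$m_0+m_1t+zs=\zeta_zt+\sum_{k\ge0}\omega_k(\zeta_zt)^{-k},$$
with $\omega_k$ independent of $z$. Distinct poles give distinct curves, so $s_1\ne0$. It follows that $s=s_1t+\sum_{k\geq0}\sigma_kt^{-k}$, with
$$m_0+z\sigma_0=\omega_0,\qquad z\sigma_k=\omega_k\zeta_z^{-k}\quad(k\ge1).$$
The first equation holds for at least two values of $z$, so $\sigma_0=0$.

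By mixed type, $\sigma_k\neq0$ for some $k\ge1$. Hence $q\ge2$, and $|\zeta_z|$ depends only on $|z|$. The $q$ rotations of a pole therefore lie on two circles with the different centres $0$ and $-m_1/s_1$. So $q=2$. Then $s^2=s_1^2t^2+2s_1\sigma_1$ with $\sigma_1\ne0$. The case $k=1$ gives $z\zeta_z=-z\zeta_{-z}$, that is, $m_1=0$. This is a contradiction.

*Case (b).* The product $\Pi(x,y)=\prod_z(y-y_z(x))$ is a squarefree polynomial, so $\psi$ has finitely many poles. Translate $u$ and $v$ by real constants so that the distinct poles of $\phi$, and those of $\psi$, have mean zero. Then $m$ is still a non-constant polynomial.

As $x\to+\infty$ we have $|y_z|\asymp|m|+s\asymp x^l$ for some $l\ge1$. So the coefficient of $y^i$ in $\Pi$ has degree at most $l(N-i)$, with equality for $i=0$. Therefore
$$\Pi=c\prod_w(x-\tilde m(y)-w\tilde s(y)),$$
with $lN$ factors and a constant $c\neq0$. The coefficient of $x^{lN-1}$ is a nonzero multiple of the non-constant function $\tilde m$. It can contain $y^i$ only if $li\le1$. Hence $l=1$, the polynomial $\Pi$ has total degree $N$, and $m,\tilde m$ are affine.

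If $\tilde s$ were constant, the curve $\Pi=0$ would consist of parallel lines and $s$ would be constant. So the backward model is mixed.

The function $s^N$ is a constant multiple of $\Pi(x,m(x))$. It is a non-constant real polynomial of degree at most $N$ without real zeros, so its zeros have multiplicity at most $N/2$. The same holds for $\tilde s^N$.

Let $y_0$ be a zero of $\tilde s^N$ and put $x_0=\tilde m(y_0)$. Then $\Pi(x,y_0)=c(x-x_0)^N$, and $|x-x_0|\gtrsim|y-y_0|^{1/2}$ on the curve near $(x_0,y_0)$. If $s(x_0)=0$, we would also have $|y-y_0|\gtrsim|x-x_0|^{1/2}$, which is impossible. So $s(x_0)\ne0$, and $y_0$ is a simple zero of $\Pi(x_0,\cdot)$. Every irreducible factor of $\Pi$ has positive degree and constant leading coefficient in $x$, so it vanishes at $(x_0,y_0)$. Hence $\Pi$ is irreducible.

The $y_z$ are therefore analytic continuations of each other. Since $(y_z-m)^N=z^Ns^N$ is single-valued, $z^N$ is the same for all poles. The same holds for $w^N$. So, with $R$ and $\tilde R$ nonzero multiples of $s^N$ and $\tilde s^N$,
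$$(y-m(x))^N-R(x)=c\,(x-\tilde m(y))^N-\tilde R(y).$$
If $N>2$, applying $\partial_x\partial_y$ shows that $y-m(x)$ and $x-\tilde m(y)$ are proportional. Then $R(x)-\tilde R(y)$ is a constant multiple of $(y-m(x))^N$ with zero mixed derivative. So it vanishes and $s$ is constant, a contradiction. Thus $N=2$.

Finally, let $e$ be the order of the two poles. Comparing leading terms in $a+u_x\phi(u)=\gamma\psi(v)$ shows that $|u_x|^{e-1}$ is a fixed positive multiple of $|\gamma|^{e-1}$ along the curve. Near $(x_0,y_0)$, $u_x$ is bounded and $\gamma$ is not. So $e=1$, which is (ii).

For $n=0$, a backward model of location type occurs only in case (a), where $d=-2$. This gives the last claim. ∎

### 5.5. Proof of necessity: the joint density

Call a function on $\mathbb R$ *of the first kind* if it is a quadratic polynomial, or an affine function plus $ce^{ku}$. Call it *of the second kind with exponent $\rho$* if it is $\rho$ times the logarithm of a positive quadratic, or an affine function plus $\rho\log(1+ce^{ku})$ with $c>0$.

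**Lemma 5.7.** *Either both models are mixed and $e^L$ has form (III), or $F$ and $G$ are of the same kind, with the same exponent in the second kind.*

*Proof.* We first solve Liouville's equation. Let $G$ be analytic on $\mathbb R$, and suppose that
$$(\log|G''|)''=c\,G'' \tag{5.12}$$
on an interval where $G''\ne0$. Then $G''=\pm\exp(cG+\text{affine})$ on all of $\mathbb R$. If $c=0$, then $G$ is of the first kind.

If $c\ne0$, the function $g=|G''|^{-1/2}$ satisfies $gg''-g'^2=\mp c/2\ne0$. Differentiating shows that $g''/g$ is constant. Since $g>0$ on $\mathbb R$, it follows that $g=c_1e^{kv}+c_2e^{-kv}$ with $c_1,c_2>0$. As $G+(2/c)\log g$ is affine, $G$ is of the second kind with exponent $-2/c$.

*Both models of location type.* Here $L_{xy}=\mu(x)F''(u)=\nu(y)G''(v)\not\equiv0$. Dividing $(\log|L_{xy}|)_{xy}$ by $L_{xy}$ gives
$$\frac{(\log|F''|)''}{F''}(u)=\frac{(\log|G''|)''}{G''}(v).$$
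Where $\Delta\ne0$, the pair $(u,v)$ is a local coordinate system. So both sides equal one constant, and (5.12) applies to $F$ and $G$.

*Forward mixed, backward of location type.* Case (i) of Lemma 5.6 gives the claim directly. In case (ii), $L_y=\rho/(y-y_z)+\bar\rho/(y-y_{\bar z})$.

Suppose $\nu$ has no complex zero. Then $1/\nu$ is a real quadratic without real zeros, and $\tilde m=-\int\nu$ is an arctangent up to affine maps. Since $x-\tilde m(y_z(x))$ is constant, $y_z$ has a real period. So $L_y$, and hence $\psi(v)=(L_y-b)/\nu$, is periodic in $x$. This is excluded for a standard solution.

Thus $\nu(y_0)=0$ for some $y_0\in\mathbb C$. Let $w$ be a pole of $\psi$. For generic $x$ near $w+\tilde m(y_0)$, the equation $x-\tilde m(y)=w$ has at least two solutions near $y_0$. Each is a pole of $L_y=b+v_y\psi(v)$ with residue $\mathrm{Res}_w\psi$. Hence $\rho$ is real.

Put $\Pi=(y-y_z)(y-y_{\bar z})$, so that $L_y=\rho\,\Pi_y/\Pi$. By (5.2), $L_y(x,y_0)=b(y_0)$ does not depend on $x$. This is a nontrivial affine relation between the two real coefficients of the monic quadratic $\Pi(x,\cdot)$. So $\Pi=q_0(y)+g(x)q_1(y)$ with real $q_0,q_1,g$, and
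$$L_{xy}=\rho\,g'(q_0q_1'-q_0'q_1)/\Pi^2,\qquad (\log|L_{xy}|)_{xy}=-(2/\rho)L_{xy}.$$
Since $L_{xy}=\nu G''(v)$, equation (5.12) holds with $c=-2/\rho$. So $F$ and $G$ are of the second kind with exponent $\rho$.

*Both models mixed.* By the description of the polar curves, $\phi$ has a pole if and only if $\psi$ does. If neither does, both are affine. Otherwise both are as in Lemma 5.6(ii).

Near a generic point of $y=y_z(x)$, the function $L_x$ differs from $-\rho y_z'/(y-y_z)$ by a holomorphic function. Its residue in $x$ is $\rho$. So $\psi$ also has the residues $\rho,\bar\rho$, and we are done if $\rho$ is real.

If $\rho$ is not real, the polar curve with residue $\rho$ is algebraic and meets generic vertical and horizontal lines exactly once. It is the zero set of an irreducible polynomial $H=t_0(x)+t_1(x)y$ with affine $t_0,t_1$. Then $dL=2\,\mathrm{Re}(\rho\,dH/H)$ on $\mathbb R^2$. For real $x$, the ratio $-t_0/t_1=m+zs$ is finite and non-real, so $H$ has no real zero. This is form (III). ∎

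**Proof of necessity in Theorem 2.1.** If form (III) arises in Lemma 5.7, then no coordinate was changed, the block is the plane, and we are done. Otherwise attach to each block the function $\Lambda(t)=t$ for the first kind, or $\Lambda(t)=-\rho\log(1+t)$ for the second. We now return to the original coordinates.

*Undoing the logarithms.* If the forward model is of scale type on a block, then $F(u_*\pm e^t)$ has a finite limit as $t\to-\infty$. By Lemma 5.7, on the corresponding side of $u_*$,
$$F(u)=F(u_*)-\Lambda(c|u-u_*|^r),\qquad r>0. \tag{5.13}$$
Integrability gives $c>0$, and it gives $\rho<0$ for all functions of the second kind that occur. If $F$ is analytic on $\mathbb R$, then $r$ is an even integer and (5.13) holds on both sides.

The restriction of $F$ to the range of $u$ on a block determines $\Lambda$. For (5.13) this follows from the behaviour at $u_*$ and at infinity. For analytic $F$, the score is entire in the first kind and has residues $\rho$ in the second. The same holds for $G$. Adjacent blocks share one of these restrictions, so $\Lambda$ is the same on all blocks.

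Say that a function *belongs to* $(E,\ell)$ if it equals $\ell-g$ in the first kind, or $\ell+\rho\log g$ in the second, for some $g\in E$. We show that all sections $L(x,\cdot)$ belong to a single feature pair.

*Suppose $u$ has no horizontal leaf.* Then $F$ is analytic.

- If the noise is Gaussian or Student, all sections belong to (Q).
- If it is log-gamma or generalized logistic, the forward model is of location type on every block. So $s$ is constant, and all sections belong to one pair of kind (E).
- The remaining possibility is (5.13) with even $r\ge4$. The forward model would then be of scale type on every block, with $u_*$ the mode of the noise. By continuity $u$ would have a horizontal leaf, so this does not occur.

*Suppose $u$ has a horizontal leaf.* Then (5.13) holds on the two sides of $u_*$, with constants $c_\pm$ and $r_\pm$. We claim that $r_+=r_-$.

Fix one $\mathcal X$. By (5.13) and the preceding case, applied to $G$, all sections $L(\cdot,y)$ restricted to $\mathcal X$ belong to one pair $(E,\ell)$. Either $\mathcal X=\mathbb R$ and $E$ consists of the quadratics, or $E=\mathrm{span}\{1,e\}$ with $e$ an exponential or a power of $|x-x_*|$. Moreover,
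$$\Lambda(c_\pm\alpha(x)^{r_\pm})=L(x,y_*)-L(x,y_*\pm1).$$
So $c_\pm\alpha^{r_\pm}\in E$ in the first kind, and $1+c_\pm\alpha^{r_\pm}$ is a ratio of positive elements of $E$ in the second. The non-constant positive functions $R_\pm=\alpha^{r_\pm}$ are therefore both rational of degree two in $x$, or both rational of degree one in $e$. Since $r_-\,d\log R_+=r_+\,d\log R_-$, their degrees are in the ratio $r_+:r_-$. This proves the claim.

As $F\in C^2$, either the common exponent exceeds $2$, or it equals $2$ and $c_+=c_-$. So all sections $L(x,\cdot)$ belong to one pair of kind (P) or (Q).

*Conclusion.* By symmetry, the sections in $x$ belong to one feature pair $(E_1,\ell_1)$ and the sections in $y$ to one feature pair $(E_2,\ell_2)$. Put $H=\ell_1+\ell_2-L$ in the first kind and $H=\exp\{(L-\ell_1-\ell_2)/\rho\}$ in the second. Then $H(\cdot,y)\in E_1$ and $H(x,\cdot)\in E_2$ for all $x,y$. The coefficients of $H(x,\cdot)$ are fixed linear combinations of finitely many values $H(x,y_i)$, so they lie in $E_1$. Hence $H\in E_1\otimes E_2$, and $f$ has form (I) or (II). ∎

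### 5.6. Proofs for causal graphs (Theorems 3.1–3.3)

The following reduction to two variables is a variant of the argument in [14].

**Lemma 5.8.** *Let two LSSEMs with DAGs $D$ and $D'$ generate $\mathbb P$. Let $j$ be a sink of $D$ but not of $D'$. In a causal ordering of $D'$, let $i$ be the last child of $j$, and let $S$ consist of the predecessors of $i$ other than $j$. Then $i\in\mathrm{pa}_D(j)\subseteq S\cup\{i\}$. For almost every $x_S$, the conditional density of $(X_i,X_j)$ is a product or is reversible, and its two conditionals are given by the equation for $j$ in $D$ and the equation for $i$ in $D'$.*

*Proof.* Let $g(x_S,x_i,x_j)$ be the product of the factors of $D'$ up to and including $i$. It is the marginal density of these variables. The later factors do not involve $x_j$. As a function of $x_j$, therefore, $g$ is proportional to the joint density, and hence to the factor of $j$ in $D$. So that factor depends only on $(x_S,x_i,x_j)$.

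For fixed $x_S$, the function $g$ thus has both factorizations (5.1), and it is integrable for almost every $x_S$. As $j\to i$ in $D'$, it is not a product for $x_S$ in some open set. Hence $i\in\mathrm{pa}_D(j)$. ∎

**Proof of Theorem 3.1.** Let $D'$ be the DAG of another LSSEM for $\mathbb P$. If some node lies outside $\mathcal A$, then some sink $j$ of $D$ does. If $j$ were not a sink of $D'$, Lemma 5.8 and Theorem 2.1 would give an exceptional edge into $j$. So $j$ is a sink of both DAGs.

In both models, the factor of $j$ is then the conditional density of $X_j$ given all other variables. Its parents are the variables on which this density depends. Remove $j$ and repeat. ∎

**Proof of Theorem 3.2.** (a) A covered edge is undirected in the CPDAG [4], so it lies in no triangle. Hence $i$ is a source and is the only parent of $j$. If the density of $(X_i,X_j)$ is reversible, replace these two equations by the backward model. The new DAG is Markov equivalent to $D$, so it lies in $\mathscr D(\mathbb P)$.

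Conversely, let $j\to i$ in some $D'\in\mathscr D(\mathbb P)$. Any other parent of $i$ in $D'$ would create a $v$-structure that $D$ lacks. So the conditional law of $X_i$ given $X_j$ has the form (1.1). The density of $X_j$ is the ratio of the joint and the conditional density, so it has a positive $C^2$ version. Thus the pair is reversible.

(b) We follow the argument of [15]. Let $D\in\mathscr D(\mathbb P)$, and let $\tilde D$ be a consistent DAG extension of $G_{\mathscr D(\mathbb P)}$. Markov equivalent DAGs are joined by a sequence of covered edge reversals in which no edge is reversed twice [4, Theorem 2]. Take such a sequence from $D$ to $\tilde D$.

If it left $\mathscr D(\mathbb P)$, then by (a) the edge reversed at the first such step would be directed in $G_{\mathscr D(\mathbb P)}$, against its orientation in $\tilde D$. So the sequence stays in $\mathscr D(\mathbb P)$. Every member of $\mathscr D(\mathbb P)$ is a consistent extension, so both claims follow. ∎

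**Proof of Theorem 3.3.** We first note that a reversible density with Gaussian noise and constant $s$ is bivariate Gaussian. It has form (I) with constant $t_2$. The coefficient in $H$ of the last basis function of $E_1$ is then affine in $y$ and positive, hence constant. Since $f$ is not a product, $E_1$ is of kind (Q) and $H$ has total degree two.

Let $D$ be the DAG of the PLSEM, labelled in a causal order. Let $i$ be a sink of a competing LSSEM. We claim that all edge functions $g_{j,i}$ are affine.

If $i$ has children in $D$, let $j$ be the last one. By Lemma 5.8 and the preceding observation, $g_{j,i}$ is affine, and the log density of $(X_1,\dots,X_j)$ is a polynomial of degree at most two in $x_i$. The latter property passes to $(X_1,\dots,X_{j'})$, where $j'$ is the preceding child of $i$. Differentiating in $x_{j'}$ shows that $g_{j',i}$ has degree at most two. A quadratic term would make the coefficient of $x_i^2$ in the log density change sign as $x_{j'}$ varies, contradicting integrability. So $g_{j',i}$ is affine, and repeating this step proves the claim.

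By [15, Theorem 2.4], the causal orderings of the PLSEMs generating $\mathbb P$ are exactly those that put $k$ before $l$ for all $(k,l)$ in a certain set $\mathcal V$. By the definition of $\mathcal V$ there, $(k,l)\in\mathcal V$ only if some $g_{j,k}$ is nonlinear. Hence some PLSEM for $\mathbb P$ has $i$ as its last node.

The conditional law of $X_i$ given the other variables is therefore Gaussian, with constant variance and additive mean. The marginal law of the other variables is again generated by a PLSEM. Remove $i$ and use induction on $p$. ∎
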